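\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[A homological proof of the failure of separation]{A homological proof of the
failure of separation\\ in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Endo and Kotschick found that in genus at least two there are primitive
mapping classes whose non-trivial powers have bounded torsion lengths and
are never conjugate to their inverses. We give an elementary proof,
using neither reduction theory nor the extraction of a root. The example
is the product of an involution and two opposite Dehn twists. Each of its
powers is a product of at most four involutions, and its other properties
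are read off from its action on homology.
\end{abstract}

\maketitle

This note concerns the elements of a group on which all homogeneous
quasi-homomorphisms vanish. Torsion elements are of this kind, and so are
elements conjugate to their inverses. By a result of Polterovich and
Rudnick~\cite{PR} there are no others in $SL_2(\Z)$, the mapping class
group of the torus. Endo and Kotschick discovered that there are others
in every higher genus. Below, mapping classes preserve the orientation,
and an element is called primitive if it is not an $r$th power for any
$r\geq 2$.

\begin{thm}[{\cite[Theorem~3]{EK}}]\label{t:EK}
The mapping class group of any closed oriented surface of genus $h\geq 2$
contains a primitive element $g$ of infinite order with two properties:
$g^k$ and $g^{-k}$ are conjugate only for $k=0$, and $g^k$ is a product of
torsion elements whose number is bounded independently of $k$.
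\end{thm}

The proof in~\cite{EK} starts from a product $f$ of commuting Dehn twists.
It distinguishes the conjugacy classes of the powers of $f$ by the
uniqueness of precise reducing systems and the invariance of screw
numbers~\cite{MatsMon}. It then invokes Grossman's theorem on residual
finiteness~\cite{Gr} to pass to an unspecified primitive root of $f$.
Bounding the torsion lengths of all powers of that root tacitly uses a
third theorem, that mapping class groups are generated by torsion
elements~\cite{Mac}.

Our aim is to dispense with all three theorems. We shall prove
Theorem~\ref{t:EK} in the following explicit form, where $t_\gamma$ is the
Dehn twist along $\gamma$:

\begin{thm}\label{t:main}
Every closed oriented surface of genus $h\geq 2$ carries an involution
$\alpha$ and disjoint simple closed curves $a$ and $c$ such that
$g=\alpha\,t_c\,t_a^{-1}$ satisfies:
\begin{itemize}
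\item[(i)] every power of $g$ is a product of at most four involutions;
\item[(ii)] $g^k$ is not conjugate to $g^{-k}$ for any $k\neq 0$, so that
in particular $g$ has infinite order;
\item[(iii)] $g$ is primitive.
\end{itemize}
\end{thm}

If $\varphi$ is a homogeneous quasi-homomorphism with defect $D(\varphi)$,
then (i) gives $\vert k\,\varphi(g)\vert\leq 3D(\varphi)$ for all $k$, and
hence $\varphi(g)=0$.

The example is modelled on those of~\cite{EK}, see Remark~\ref{r:EK}. As
there, the bound on torsion lengths comes from writing a quotient of two
commuting twists as a product of two involutions, an idea of McCarthy and
Papadopoulos~\cite{MP} and Kotschick~\cite{Ko}. The simplification lies in
(ii) and (iii), which we check on first homology. Statement (ii) reduces
to the fact that $-1$ is not a sum of two squares modulo $4$. For (iii) we
choose $\alpha$ so that the quotient surface is a torus; then $g$ fixes
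only a line in homology, and a root can be ruled out on this line. From
the theory of mapping class groups we need just the change of coordinates
principle and the first properties of Dehn twists,
see~\cite[Sections~1.3 and~3.3, Proposition~6.3]{FM}.

The phenomenon in Theorem~\ref{t:EK} is by now well understood. Bestvina,
Bromberg and Fujiwara~\cite{BBF} determined all mapping classes with
vanishing stable commutator length, and Brandenbursky, Gal, K\c{e}dra and
Marcinkowski~\cite{BGKM} showed that these generate bounded subgroups for
the biinvariant word metric. Kapari and Rajeevsarathy~\cite{KR} gave an
algorithm deciding primitivity. All these results rest on the
Nielsen--Thurston decomposition, which plays no role here.

\begin{proof}[The proof of Theorem~\ref{t:main}]
Take the torus $\R^2/\Z^2$ with the involution
$(\xi,\eta)\mapsto(\xi+\frac12,\eta)$, and a closed surface of genus $h-2$
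with a hyperelliptic involution, that is, one whose quotient is a sphere.
(For $h=2$ this is a half-turn of the sphere.) Remove from each surface
two disjoint discs exchanged by its involution, those in the torus being
small discs around $(\frac14,\frac12)$ and $(\frac34,\frac12)$. Gluing the
two pieces equivariantly gives a closed oriented surface $\Sigma$ of genus
$h$ with an orientation-preserving involution $\alpha$. The quotient
$\Sigma/\alpha$ is the connected sum of a torus and a sphere, hence a
torus.

Let $c$ and $d$ be the gluing circles, and let $a$, $b$, $e$ be the
circles $\xi=0$, $\xi=\frac12$, $\eta=0$ in the torus:
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw[dashed] (0,2.4)--(6,2.4)--(6,0);
\draw[thick] (0,2.4)--(0,0)--(6,0);
\draw[thick] (3,0)--(3,2.4);
\draw[thick,fill=black!15] (1.5,1.2) circle (0.4);
\draw[thick,fill=black!15] (4.5,1.2) circle (0.4);
\node[left] at (0,1.2) {$a$};
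\node[left] at (3,1.2) {$b$};
\node[above] at (1.5,1.6) {$c$};
\node[above] at (4.5,1.6) {$d$};
\node[below] at (1.5,0) {$e$};
\end{tikzpicture}
\end{center}
Thus $\alpha$ exchanges $a$ with $b$ and $c$ with $d$, and rotates $e$. We
set $u=t_ct_a^{-1}$ and $g=\alpha u$.

\smallskip
(i) Neither $a\cup b$ nor $a\cup c$ separates $\Sigma$, so by the
classification of surfaces some orientation-preserving diffeomorphism
carries $(a,b)$ to $(a,c)$. It conjugates $\alpha$ to an involution
$\beta$ exchanging $a$ and $c$. Hence
$u^k=(t_c^k\beta t_c^{-k})\cdot\beta$ is a product of two involutions for
every $k\in\Z$. Since $u$ commutes with $\alpha u\alpha=t_dt_b^{-1}$, we
have
$$
g^{2k}=(\alpha u^k\alpha)\cdot u^k
\qquad\text{and}\qquad
g^{2k+1}=(u^k\alpha u^{-k})\cdot u^{2k+1} \ .
$$
These are products of four and of three involutions, respectively.

\smallskip
(ii) From now on we work in $H=H_1(\Sigma;\Z)$, where twists act by
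$t_\gamma x=x+\langle\gamma,x\rangle\gamma$; this fixes the sign of the
intersection form. Orient the curves so that $\langle a,e\rangle=1$ and
$b=\alpha a$. Each of $c$ and $d$ bounds a pair of pants together with $a$
and $b$, and so represents $\pm(a-b)$. As $a\cup b$ does not separate,
there is a class $y\in H$ with $\langle a,y\rangle=1$ and
$\langle b,y\rangle=0$.

For $x\in H$ write $m=\langle a,x\rangle$ and $n=\langle b,x\rangle$. From
$g^{2k}=t_c^kt_d^kt_a^{-k}t_b^{-k}$ we obtain
\begin{equation}\label{e:form}
\langle g^{2k}x,x\rangle=k\big(2(m-n)^2-m^2-n^2\big)=k\,(m^2+n^2-4mn) \ .
\end{equation}
Mapping classes preserve the intersection form, so the set of values of
this function on $H$ depends only on the conjugacy class of $g^{2k}$. It
contains $k$, the value at $y$. If $g^k$ were conjugate to $g^{-k}$ with
$k\neq 0$, then $g^{2k}$ would be conjugate to $g^{-2k}$, and we could
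solve $m^2+n^2-4mn=-1$ in integers. This is impossible modulo $4$.

\smallskip
(iii) We use the following observation:

\begin{lem}\label{l:root}
Let $A$ be an automorphism of $H$ with $\ker(A-1)=\Z s$, where
$0\neq s\in(A-1)H$. If $A=W^r$ for an automorphism $W$ and $r\geq 1$, then
$r=1$.
\end{lem}

Indeed, $W$ commutes with $A$, so $Ws=\pm s$. If the sign is negative,
then $r$ is even and we replace $W$ by $-W$; thus we may assume $Ws=s$.
Write $s=(A-1)v$. Then $(A-1)(W-1)v=(W-1)s=0$, so $(W-1)v=js$ for some
$j\in\Z$. The lemma follows from
$$
s=(W^r-1)v=(1+W+\dots+W^{r-1})\,js=rj\,s \ .
$$

We apply this to the action of $g$ and the $g$-invariant class $s=a+b$.
Since $ge=e-b$ and $gb=a$, the image of $g-1$ contains $a$ and $b$, and
hence $s$. A class $x$ fixed by $g$ is orthogonal to this image, so
$\langle a,x\rangle=\langle b,x\rangle=0$. It is therefore fixed by $t_a$
and $t_c$, and consequently by $\alpha$. By transfer, the
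$\alpha$-invariant part of $H\otimes\Q$ is isomorphic to
$H_1(\Sigma/\alpha;\Q)=\Q^2$. It is spanned by $s$ and $e$, because
$\langle s,e\rangle=2$. Now $\langle a,x\rangle=0$ shows that $x$ is a
rational multiple of $s$, and $\langle s,y\rangle=1$ shows that it is an
integral multiple. Thus $\ker(g-1)=\Z s$, and $g$ is primitive by
Lemma~\ref{l:root}.
\end{proof}

\begin{rem}\label{r:EK}
For $h=2$ the curves $c$ and $d$ are isotopic, and $g^2$ is the element
$f=t_a^{-1}t_b^{-1}t_c^2$ of~\cite{EK}. The square root
$\alpha t_a^{-1}t_c$ is written down there, to explain why $f$ need not be
primitive. For $h\geq 3$ the element $g^{-2}$ belongs to the family
considered in~\cite[Remark~6]{EK}. What we have added is the choice of a
square root that is primitive in every genus, and the homological proofs
of (ii) and (iii).
\end{rem}

\begin{rem}
The quadratic form $\langle Ax,x\rangle$ is a classical conjugacy
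invariant of a symplectic transformation $A$, compare Wall~\cite{Wall};
for $SL_2(\Z)$ it is the usual binary form attached to a matrix. Integral
coefficients matter in our use of it, because over $\R$ the
form~\eqref{e:form} is equivalent to its negative.
\end{rem}

\begin{rem}
Residual finiteness alone does not provide the primitive root used
in~\cite{EK}: the additive group $\Z[\frac12]$ is residually finite and has
no primitive elements. The root does exist, since the roots of a
non-trivial multitwist have bounded degrees, see for example~\cite{KR}.
The proof above needs no such bound.
\end{rem}

\bigskip

\end{document}
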